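\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{restatevc}{Theorem \ref{thm:vc}}
\newtheorem*{restatecol}{Theorem \ref{thm:col}}
\newcommand{\eps}{\epsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\No}{\mathrm{No}}

\title{\textbf{Simpler Probe Lower Bounds for\\ Local Computation Algorithms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local computation algorithm (LCA) answers queries about a solution to a graph problem while reading little of the graph. A \emph{strong probe} reads a whole neighbor list, and a \emph{weak probe} reads one entry. Feige, Patt-Shamir and Vardi gave a lower bound of $\eps n^{\eps}$ strong probes for approximating vertex cover within $\frac12n^{1-2\eps}$, and deduced that maximal matching needs roughly $\sqrt n$ strong probes. We give a short proof of this theorem, with its stated constants and for every $\eps<\frac12$. The hard instance is a random graph with independent edges, and the proof rests on the symmetry between the two ends of one edge.

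For weak probes, we prove their lower bound of $d/2$ for deterministic weak $2$-coloring of $d$-regular graphs by a sensitivity argument. This extends the range of degrees from $O(\log n/\log\log n)$ to order $n^{1/8}$, and gives the separation from randomized LCAs that they conjectured.
\end{abstract}

\section{Introduction}

When a graph is too large to read, one may still want to know what a good solution does at a few of its vertices. A \emph{local computation algorithm} (LCA)~\cite{RTVX11} serves this purpose. An LCA for vertex cover, for instance, receives a vertex, probes the graph a few times, and says whether the vertex is in the cover. It remembers nothing between queries, yet its answers must describe one cover.

Feige, Patt-Shamir and Vardi~\cite{FPV18} studied LCAs on graphs of large degree, where it matters how much a probe reveals. A \emph{strong probe} (SP) returns all neighbors of a vertex, and a \emph{weak probe} (WP) returns the neighbor at one port. Their main result for strong probes is a lower bound for vertex cover and maximal matching. For weak probes, they proved a lower bound for weak $2$-coloring. In this work we give simpler proofs of these two bounds. We do not revisit their algorithms.

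\subsection{Our Contributions}

In Section~\ref{sec:vc} we prove the following tradeoff.

\begin{theorem}\label{thm:vc}
Let $q$ be a sufficiently large integer, let $\alpha\ge1$, and let $n\ge 8(\alpha+1)q^2$. No randomized SP LCA with $q$ probes computes an $\alpha$-approximate vertex cover on all $n$-vertex graphs.
\end{theorem}

Substituting parameters gives Theorem~1.6 and Corollary~1.7 of~\cite{FPV18}, the latter without its $n^{o(1)}$ loss. (We use the numbering of the arXiv version.)

\begin{corollary}\label{cor:main}
Fix $0<\eps<\frac12$ and let $n$ be sufficiently large. A randomized SP LCA needs at least $\eps n^\eps$ probes to approximate vertex cover within $\frac12n^{1-2\eps}$, and at least $\sqrt{n/24}$ probes to compute a maximal matching.
\end{corollary}

Section~\ref{sec:col}, which is independent of Section~\ref{sec:vc}, concerns weak probes.

\begin{theorem}\label{thm:col}
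Let $d\ge2$ and $n\ge5d^8$, with $nd$ even. A deterministic WP LCA that weakly $2$-colors all $d$-regular graphs on $n$ vertices needs at least $d/2$ probes.
\end{theorem}

Theorem~1.4 of~\cite{FPV18} is this bound for $d=O(\log n/\log\log n)$. The wider range shows that deterministic weak $2$-coloring needs $\Omega(n^{1/8})$ weak probes, whereas $O(\log^2n)$ suffice with randomness~\cite[Theorem~1.5]{FPV18}. A separation between the two was conjectured there.

\subsection{Overview of our Techniques}

For Theorem~\ref{thm:vc}, choose $m$ random vertices as \emph{hubs}, and join each pair that contains a hub with probability $p$. The hubs form a small cover, so a good LCA usually leaves a random non-hub $x$ out of its cover. Now take a hub $y$ adjacent to $x$, and delete its edges to the other non-hubs. In the new graph $x$ and $y$ are adjacent and play symmetric roles, so $x$ is left out with probability at most $\frac12$. The query at $x$ must therefore often notice the deletion. To do so it must probe $y$, which is one of about $pm$ neighbors, or probe the other end of a deleted edge. These events have probability at most about $q/(pm)$ and $qp$, and both are small if $p=1/\sqrt m$ and $q\ll\sqrt m$. To obtain the stated constant, we keep track of how the $q$ probes are divided between the two options.

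For Theorem~\ref{thm:col}, we find a vertex whose color changes when any one of $k$ input cells is changed. A query at that vertex must read all $k$ cells. To pass from $k$ to $k+1$, make $d$ such vertices, all of one color, the neighbors of a new vertex $v$. The color at each port of $v$ can now be flipped in $k+1$ ways, the new way being to redirect the port. Flipping all ports changes the color of $v$. So we flip as many as we can without changing it, and any remaining port supplies $k+1$ cells for $v$.

\subsection{Related Work}

The closest earlier work is~\cite{FPV18}, and we know of no other proofs of these bounds. From it we take the idea of an edge whose two low-degree ends each mistake the other for a high-degree vertex. There the edge is created by fusing two copies of an incidence graph of polynomials over a finite field. The analysis uses a bound on common neighbors, a renaming argument and Yao's principle. It is written for $\eps=1/k$ with integer $k\ge3$, and up to constant factors. Our proof needs none of this machinery, and treats all $\eps$ and all large $n$ at once.

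Indistinguishability arguments for vertex cover go back to the distributed lower bound of Kuhn, Moscibroda and Wattenhofer~\cite{KMW16}, whose proof was simplified by Coupette and Lenzen~\cite{CL20}. More recent LCA lower bounds concern the dependence on the degree for near-maximum matching~\cite{BRR23} and for non-adaptive algorithms~\cite{ABGS25}.

Weak coloring is due to Naor and Stockmeyer~\cite{NS95}. The idea of placing a new vertex above $d$ hard instances again comes from~\cite{FPV18}, where it is carried out with nested graph families and an adversary game. We replace these by sensitivity, a standard lower bound on decision tree depth (see Nisan~\cite{Nisan91}). We also run the algorithm on an illegal input and complete what it saw to a legal one, a device used, for example, by Brandt, Grunau and Rozho\v{n}~\cite{BGR21}.

\section{Preliminaries}

Graphs are simple and have vertex set $[n]=\{1,\dots,n\}$. We use the model of~\cite{FPV18}.

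\begin{definition}[Probe]
The input stores an ordered list of neighbors for each vertex. A \emph{strong probe} to $v$ returns the list of $v$. A \emph{weak probe} to the cell $(v,j)$ returns the $j$th entry of that list, or the degree of $v$ if $j=0$. Any vertex may be probed at any time.
\end{definition}

\begin{definition}[Local computation algorithm]
An LCA answers each query by probing the input adaptively. A randomized LCA also reads a random seed of unlimited length, shared by all queries. For every input and seed, the answers must form a feasible solution. The LCA \emph{uses $q$ probes with failure probability $\delta$} if, on every input, the probability that some query makes more than $q$ probes is at most $\delta$.
\end{definition}

Usually $\delta=1/\mathrm{poly}(n)$. In Theorem~\ref{thm:vc} and Corollary~\ref{cor:main} we allow any $\delta\le1/500$; Section~\ref{sec:disc} treats larger $\delta$. The \emph{run} $(G,v)$ is the computation on input $G$ and query $v$.

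\medskip\noindent\textbf{Graph Problems.}
Queries are vertices. For vertex cover, the answer says whether the vertex is in the cover, and an \emph{$\alpha$-approximation} has expected size at most $\alpha$ times the minimum. For maximal matching, the answer says whether and to whom the vertex is matched. For weak $2$-coloring, the answer is $0$ or $1$, and every non-isolated vertex needs a neighbor of the other color.

\medskip\noindent\textbf{Two Standard Facts} (see~\cite{AS08})\textbf{.}
By the Chernoff bound, a binomial variable of mean $\mu$ is less than $(1-\gamma)\mu$ with probability at most $e^{-\gamma^2\mu/2}$, for $0<\gamma<1$. By Tur\'an's theorem, a graph with $N$ vertices and average degree $D$ has an independent set of size at least $N/(D+1)$.

\section{Lower Bound for Vertex Cover}\label{sec:vc}

\begin{restatevc}
Let $q$ be a sufficiently large integer, let $\alpha\ge1$, and let $n\ge 8(\alpha+1)q^2$. No randomized SP LCA with $q$ probes computes an $\alpha$-approximate vertex cover on all $n$-vertex graphs.
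\end{restatevc}

Suppose that $\A$ is such an LCA. Whenever a run is about to exceed $q$ probes, we stop it and answer ``yes''. The output is still always a cover, and on each input it changes with probability at most $\delta$. Below, $o(1)$ refers to $q\to\infty$ and is uniform in $n$ and $\alpha$. Set
\[
m=\lfloor 7q^2/3\rfloor,\qquad p=2/q .
\]

Choose a uniformly random set $W$ of $m$ \emph{hubs}. Let $G$ contain each pair that meets $W$ independently with probability $p$, and no other edges. All neighbor lists in this section are sorted by name. Choose $x\notin W$ uniformly, and let $U=[n]\setminus(W\cup\{x\})$.

Consider the run $(G,x)$. Let $\No$ be the event that it answers ``no'', and let $t$ be the number of vertices of $U$ that it probes. Call a hub $y$ \emph{hidden} if $y$ is adjacent to $x$ and the run probes neither $y$ nor any neighbor of $y$ in $U$. Let $h$ be the number of hidden hubs.

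Since $W$ is a cover, at least $n-m-\alpha m$ non-hubs are left out by the original algorithm in expectation. Hence
\begin{equation}\label{eq:no}
\Pr[\No]\ \ge\ 1-\frac{(\alpha+1)m}{n}-\delta\ \ge\ \frac{17}{24}-\delta .
\end{equation}
The next two claims contradict this. The first limits how often a correct LCA can answer ``no'' with many hubs hidden, and the second shows that many hubs are almost always hidden.

\begin{claim}\label{cl:sym}
$\E\big[\one_{\No}\cdot h\,(1-p)^{-t}\big]\le pm/2$.
\end{claim}

\begin{proof}
Choose a hub $y$ uniformly, and condition on the event that $xy$ is an edge, which has probability $p$. Obtain $G'$ from $G$ by deleting the edges between $y$ and $U$. Then $G'$ consists of the edge $xy$ together with each pair that meets $W\setminus\{y\}$, independently with probability $p$. So $(G',x,y)$ and $(G',y,x)$ have the same distribution. As $\A$ must cover $xy$, the run $(G',x)$ answers ``no'' with probability at most $\frac12$.

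Now fix the seed, $W$, $x$, $y$ and $G'$, so that only the edges between $y$ and $U$ remain random. The graphs $G$ and $G'$ differ only in the lists of $y$ and of its neighbors in $U$. The runs $(G,x)$ and $(G',x)$ agree until one of these lists is probed. Thus $y$ is hidden exactly when $(G',x)$ probes none of them, and then the two runs are identical. If $(G',x)$ probes $t'$ vertices of $U$, this event has probability at most $(1-p)^{t'}$, and it implies $t=t'$. Therefore the variable
\[
Z=\one_{\No}\cdot\one_{y\text{ is hidden}}\cdot(1-p)^{-t}
\]
has conditional expectation at most $1$ if $(G',x)$ answers ``no'', and is $0$ otherwise.

Since $Z=0$ when $xy$ is not an edge, removing the conditioning gives $\E[Z]\le p/2$. As $y$ is a uniform hub, the expectation in the claim equals $m\,\E[Z]$.
\end{proof}

\begin{claim}\label{cl:hidden}
With probability $1-o(1)$, we have $h\,(1-p)^{-t}\ge\frac{17}{24}\,pm$.
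\end{claim}

\begin{proof}
Fix the seed, $W$ and $x$. We draw the edges at $x$ first, and decide every other pair when one of its ends is first probed. For this purpose, give each hub $q$ coins in advance, each showing heads with probability $p$. The $j$th vertex probed in $U$ is joined to a not yet probed hub if that hub's $j$th coin shows heads. All other pairs use fresh coins. No coin is used twice, so $G$ has the right distribution.

For $0\le j\le q$, let $R_j$ count the neighbors of $x$ whose first $j$ coins show tails. A hub counted by $R_t$ is hidden unless it is probed, and at most $q-t$ hubs are probed. So
\begin{equation}\label{eq:h}
h\ \ge\ R_t-(q-t).
\end{equation}
Each $R_j$ is binomial with mean $pm(1-p)^j=\Omega(q)$. By the Chernoff bound and a union bound, with probability $1-o(1)$ we have $R_j\ge(1-q^{-1/3})\,pm(1-p)^j$ for all $j$, and in particular for $j=t$. Also, writing $s=t/q$ and using $(1-s)e^{2s}\le e/2$,
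\[
(q-t)(1-p)^{-t}\ \le\ (1+o(1))\,q\,(1-s)e^{2s}\ \le\ (1+o(1))\,\frac{eq}{2}\ =\ \Big(\frac{3e}{28}+o(1)\Big)pm .
\]
The claim follows from~\eqref{eq:h}, because $1-\frac{3e}{28}>\frac{17}{24}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
The two claims give $(\Pr[\No]-o(1))\cdot\frac{17}{24}\le\frac12$, that is, $\Pr[\No]\le\frac{12}{17}+o(1)$. For large $q$ this contradicts~\eqref{eq:no}, since $\frac{17}{24}-\frac{12}{17}=\frac1{408}>\frac1{500}\ge\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $\alpha=\frac12n^{1-2\eps}$ and $q=\lceil\eps n^\eps\rceil$ we have $8(\alpha+1)q^2=(4\eps^2+o(1))n\le n$, so Theorem~\ref{thm:vc} applies. The matched vertices of a maximal matching form a $2$-approximate vertex cover, so the second bound is the case $\alpha=2$, $q=\lfloor\sqrt{n/24}\rfloor$.
\end{proof}

\subsection{Discussion}\label{sec:disc}

The weight $(1-p)^{-t}$ and the numerical values serve only to reach the stated constant. Claim~\ref{cl:sym}, inequality~\eqref{eq:h} and the first inequality in~\eqref{eq:no} hold for all $m$ and $p$. Take $p=\eta/q$ and $m=\lceil q^2/\eta^2\rceil$ for a small constant $\eta$. Then $h\ge R_q-q\ge(1-3\eta)pm$ with probability $1-o(1)$, and dropping the weight gives
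\[
1-\frac{(\alpha+1)m}{n}-\delta\ \le\ \Pr[\No]\ \le\ \frac1{2(1-3\eta)}+o(1).
\]
This already yields $q=\Omega(\sqrt{n/\alpha})$ as $n/\alpha\to\infty$, for every fixed failure probability $\delta<\frac12$.

\section{Lower Bound for Deterministic Weak $2$-Coloring}\label{sec:col}

\begin{restatecol}
Let $d\ge2$ and $n\ge5d^8$, with $nd$ even. A deterministic WP LCA that weakly $2$-colors all $d$-regular graphs on $n$ vertices needs at least $d/2$ probes.
\end{restatecol}

Suppose that $\A$ is such an LCA with $q$ probes, where $2q+1\le d$. A \emph{table} is an $n\times d$ array in which each row $v$ lists $d$ distinct vertices other than $v$. It need not describe an undirected graph. We run $\A$ on any table $T$, answering degree probes with $d$. Let $c(T,v)$ be the color returned by the run $(T,v)$, or $0$ if none is returned within $q$ probes. A run that reads the entry $b$ in row $a$ \emph{sees} the vertices $a,b$ and the edge $ab$.

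The first lemma says when a table is close enough to a graph for $\A$ to be correct at a vertex.

\begin{lemma}\label{lem:legal}
Let row $v$ of a table $T$ be $(z_1,\dots,z_d)$. Let $H$ consist of the edges $vz_j$ and all edges seen by the runs $(T,v),(T,z_1),\dots,(T,z_d)$. If $H$ has maximum degree at most $d$, then $c(T,z_j)\ne c(T,v)$ for some $j$.
\end{lemma}

\begin{proof}
The graph $H$ has at most $d+(d+1)q\le d^2$ edges. Let $K$ be a $d$-regular graph on $[n]$ that contains as many of them as possible, and suppose that it misses an edge $ab$ of $H$. By the degree bound, there are edges $aa'$ and $bb'$ in $K\setminus H$. Since $nd/2>d^2+2d(d+1)$, some edge $rs$ of $K\setminus H$ avoids the closed $K$-neighborhoods of $a'$ and $b'$. Replacing $aa',bb',rs$ by $ab,a'r,b's$ contradicts the choice of $K$.

Hence $H\subseteq K$, and we can order the lists of $K$ to agree with $T$ on row $v$ and on every cell read by the $d+1$ runs. These runs are then the same on $K$, where $\A$ is correct.
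\end{proof}

Fix the table $G$ of some $d$-regular graph on $[n]$, and let $N[v]$ denote the closed neighborhood of $v$ in that graph. Each vertex lies in $d+1$ such neighborhoods, so every set of fewer than $n/(d+1)$ vertices is disjoint from some $N[v]$.

\begin{definition}[Switch]
A \emph{$k$-switch} consists of vertices $u,w$ and tables $T_0,\dots,T_k$ such that
\[
c(T_0,u)\ \ne\ c(T_0,w)=c(T_1,u)=\dots=c(T_k,u),
\]
where each of $T_1,\dots,T_k$ differs from $T_0$ in a single cell, and these $k$ cells are distinct. The \emph{runs of the switch} are the $k+2$ runs displayed. Its \emph{support} consists of $u$, $w$, and the label and entries (in all the $T_i$) of every row in which some $T_i$ differs from $G$.
\end{definition}

The run $(T_0,u)$ must read all $k$ cells, so $k\le q$. The runs of a switch therefore see at most $2(q+2)q<d^2$ vertices. We can \emph{trim} a switch by resetting, in all its tables, each row that none of its runs reads to its value in $G$. The result is still a $k$-switch, and its support gains no vertex. After trimming, the support and the seen vertices together number at most $2+k+(k+2)q(d+1)\le d^3$.

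\begin{lemma}\label{lem:switch}
If $F\subseteq[n]$ and $|F|+4kd^6<n/(d+1)$, then some $k$-switch has support disjoint from $F$.
\end{lemma}

\begin{proof}
We use induction on $k$.

\textbf{The base case.} Choose $u$ with $N[u]\cap F=\emptyset$, take $T_0=G$, and let $w$ be a neighbor of $u$ of the other color.

\textbf{The inductive step.} Let $|F|+4(k+1)d^6<n/(d+1)$. Apply the hypothesis $4d^3$ times, each time trimming the switch and adding its support to the forbidden set. This gives $4d^3$ $k$-switches whose supports are disjoint from each other and from $F$. Say that two of them conflict if a run of one sees a vertex in the support of the other. The conflict graph has average degree at most $2(d^2-1)$, so by Tur\'an's theorem some $2d$ switches are free of conflicts. Keep $d$ of them with the same value of $c(T_0,u)$, say $0$. Denote their vertices by $u_j,w_j$ and their supports by $S_j$, for $j\in[d]$. Choose $v$ so that $N[v]$ avoids $F$, these supports, and all vertices seen by the runs of these switches. This is possible because at most $|F|+d^4$ vertices are to be avoided.

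Form a table as follows. The rows in $S_j$ come from the table $T_0$ of switch $j$, every row in $N[v]$ is $(u_1,\dots,u_d)$, and the other rows come from $G$. To \emph{flip} $j$ means to make one of $k+1$ single-cell changes: one of the $k$ changes of switch $j$, or writing $w_j$ in the cell $(v,j)$.

Let $T$ be any table obtained by flipping some of the indices, each once, and let $(z_1,\dots,z_d)$ be its row $v$. The runs of switch $j$ read no row in $N[v]$ or in another support, so $(T,z_j)$ is identical to one of them. Thus $c(T,z_j)=1$ if $j$ is flipped, and $c(T,z_j)=0$ otherwise. Moreover, the graph $H$ of Lemma~\ref{lem:legal} has maximum degree at most $d$:
\begin{itemize}
\item No cell of $T$ contains $v$, so the neighbors of $v$ in $H$ are just $z_1,\dots,z_d$.
\item Any other vertex of $N[v]\cup S_1\cup\dots\cup S_d$ can be seen only by $(T,v)$ and by one run $(T,z_j)$. Its degree is at most $2q+1\le d$.
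\item A remaining vertex neither labels nor appears in a row that differs from $G$. All its edges in $H$ are edges of $G$.
\end{itemize}
By Lemma~\ref{lem:legal}, $v$ has color $1$ when no index is flipped, and color $0$ whenever all are flipped.

Among these tables, choose $T$ with $c(T,v)=1$ and as many flipped indices as possible. Some index $j$ is not flipped, so $c(T,u_j)=0$. By maximality, each of the $k+1$ ways to flip $j$ gives $v$ the color $0$. Hence the vertices $v,u_j$, the table $T$ and these $k+1$ changes form a $(k+1)$-switch. Its support lies in $N[v]\cup S_1\cup\dots\cup S_d$, which is disjoint from $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:col}]
We have $4(q+1)d^6(d+1)\le2d^6(d+1)^2<5d^8\le n$. So Lemma~\ref{lem:switch}, with $F=\emptyset$, gives a $(q+1)$-switch. But every $k$-switch has $k\le q$.
\end{proof}

\end{document}
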